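# The number of smooth Fano polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(d)$ be the number of isomorphism classes of smooth Fano $d$-polytopes, or equivalently of smooth toric Fano $d$-folds. Øbro's classification algorithm has determined $N(d)$ for $d\le 9$, and his embedding theorem gives $\log N(d)=O(d^2)$. We prove
$$(1-o(1))\,d\log d\le \log N(d)\le O(d^{4/3}\log^3 d).$$
The lower bound answers a problem of Moraga in the negative. The upper bound comes from an encoding that can be decoded in polynomial time. For polytopes of bounded asymmetry, the logarithm of the count has order exactly $d\log d$.

## 1. Introduction

A lattice polytope $P\subset\mathbb R^d$ is a *smooth Fano $d$-polytope* if $0$ is an interior point and the vertices of every facet form a basis of $\mathbb Z^d$. Polytopes are counted up to $GL_d(\mathbb Z)$. Logarithms are natural, and implied constants are absolute.

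### Previous results

Øbro [10] gave a classification algorithm and proved $N(6)=7622$ and $N(7)=72256$. Further computations by Øbro and by Lorenz and Paffenholz gave $N(8)=749892$ and $N(9)=8229721$; see [9, 11]. Much less is known for general $d$.

*Lower bounds.* Moraga's 2026 survey [9, §2] records the asymptotic lower bound $5.86^d$, obtained from products. Problem 2.2 there asks for constants with $c_1^d<N(d)<c_2^d$. Fano Bott manifolds, enumerated by Cho, Lee, Masuda and Park [4], form another family of exponential size.

*Upper bounds.* The best bound I know follows from Øbro's embedding theorem [10, Theorem 3.6 and §3.1] and Casagrande's theorem [3] that $P$ has at most $3d$ vertices. In the basis given by a special facet, each remaining vertex has coordinate sum $-k\le0$ and all coordinates at least $-k-1$. This leaves at most $2^{d(k+2)}$ possibilities for that vertex. There are at most $2d$ such vertices, and their values of $k$ sum to at most $d$. Hence $\log N(d)=O(d^2)$.

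### New results

**Theorem 1.** As $d\to\infty$,
$$d\log d-2d\log\log d-O(d)\ \le\ \log N(d)\ \le\ O(d^{4/3}\log^3 d).$$

In particular, the constant $c_2$ sought in [9] does not exist. The upper bound follows from part (ii) of the next theorem, which shrinks Øbro's search space.

**Theorem 2.** Let $d\ge2$.

(i) Every smooth Fano $d$-polytope is isomorphic to one that has the standard basis as the vertex set of a facet, and whose other vertices have fewer than $9d^{3/2}$ nonzero coordinates in total.

(ii) Every smooth Fano $d$-polytope can be encoded by $O(d^{4/3}\log^3d)$ bits. From the code, a single polynomial-time algorithm recovers the vertices of an isomorphic polytope.

(iii) The smooth Fano $d$-polytopes can be listed, one from each isomorphism class, in time $\exp(O(d^{4/3}\log^3 d))$ and polynomial working space.

For one natural class the bounds have the same order. Let $N_\kappa(d)$ count the isomorphism classes with $-P\subseteq\kappa P$.

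**Theorem 3.** For every integer $\kappa\ge12$,
$$\tfrac16 d\log d-O(d)\le\log N_\kappa(d)\le O(\kappa\, d\log d).$$

These results are asymptotic. We compute no new individual value of $N(d)$, and we do not claim that the algorithm in (iii) is practical. Whether $\log N(d)=O(d\log d)$ remains open.

Øbro works with one special facet. We instead average over all facets (§3). This shows that, for a typical facet, the vertices close to its hyperplane have sparse coordinates. The remaining vertices are few, and they satisfy short real linear relations (§4). A second facet lets us round these relations cheaply (§5). The lower bounds are proved in §6.

The only external results needed, beyond elementary convexity and probability, are Casagrande's bound and the following form of Hoeffding's inequality [6]. For independent uniform signs $g_i$ and $\beta>0$,
$$\Pr\Big(\sum a_ig_i\ge\beta\Big)\le\exp\Big(-\frac{\beta^2}{2\sum a_i^2}\Big).$$

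## 2. Notation and wall crossing

Fix a smooth Fano $d$-polytope $P$ with vertex set $V$, and put $n=|V|$. Thus $d<n\le3d$. We identify a facet with its set of vertices.

For a facet $F$ and $z\in\mathbb R^d$, write $z=\sum_{w\in F}z^F_w\,w$. Let $z^F$ be this coordinate vector, and put $u_F(z)=\sum_w z^F_w$. The *depth* of a vertex $v$ is
$$y_F(v)=1-u_F(v).$$
It is a nonnegative integer, and it is zero exactly when $v\in F$.

For $w\in F$, let $F'=(F\setminus\{w\})\cup\{w'\}$ be the other facet containing $F\setminus\{w\}$. The map $(F,w)\mapsto(F',w')$ is an involution. Put $\ell=\ell(F,w)=y_F(w')\ge1$. Then, as in [10, Lemma 2.2],
$$v^{F'}_{w'}=-v^F_w,\qquad y_{F'}(v)=y_F(v)+\ell\,v^F_w. \tag{1}$$
Indeed, $F$ and $F'$ are lattice bases, and $w,w'$ lie on opposite sides of the span of $F\setminus\{w\}$. Hence $(w')^F_w=-1$. The three linear forms $z^{F'}_{w'}$, $z^F_w$ and $u_F(z)-u_{F'}(z)$ vanish on $F\setminus\{w\}$. Comparing their values at $w'$ gives (1).

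Since $y_{F'}(v)\ge0$, formula (1) gives $v^F_w\ge-y_F(v)$. If $v\notin F$, its coordinates have nonpositive sum. Therefore
$$\|v^F\|_1\le2\sum_{w:\,v^F_w<0}|v^F_w|\le 2d\,y_F(v)\qquad(v\notin F). \tag{2}$$

Let $(e_v)_{v\in V}$ be the standard basis of $\mathbb R^V$. The space of *relations* is
$$L=\Big\{\lambda\in\mathbb R^V:\sum_v\lambda(v)\,v=0\Big\}.$$
For $v\notin F$, put
$$\rho^F_v=e_v-\sum_{w\in F}v^F_w\,e_w\in L\cap\mathbb Z^V.$$
A relation is determined by its coordinates outside $F$, so
$$\lambda=\sum_{v\notin F}\lambda(v)\rho^F_v\qquad(\lambda\in L). \tag{3}$$
In particular, $L$ and the index set $F$ determine all the vectors $v^F$ by linear algebra. They therefore determine $P$ up to isomorphism.

## 3. Averaging over facets

In this section $v$ is a fixed vertex and $F$ is a uniformly random facet. We abbreviate $y=y_F(v)$, $v_w=v^F_w$ and $\ell_w=\ell(F,w)$.

**Proposition 4.** Let $\psi:\mathbb Z_{\ge0}\to\mathbb R$ be nondecreasing, and put $\Delta_w=|\psi(y+\ell_wv_w)-\psi(y)|$. Then
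$$\mathbb E[(y-1)\psi(y)]=\mathbb E\sum_{w:\,v_w<0}|v_w|\Delta_w=\frac12\,\mathbb E\sum_{w\in F}|v_w|\Delta_w. \tag{4}$$

*Proof.* Since $y-1=-\sum_wv_w$, we have
$$\sum_F(y_F(v)-1)\psi(y_F(v))=-\sum_{(F,w)}v^F_w\,\psi(y_F(v)).$$
By (1), the involution pairs each term with $v^F_w=-a<0$ with a term having $v^{F'}_{w'}=a$. Together the two terms contribute
$$a\big(\psi(y_F(v))-\psi(y_{F'}(v))\big)=a\Delta_w.$$
This proves the first equality. The quantity $|v_w|\Delta_w$ is the same for both members of a pair, which proves the second. ∎

For constant $\psi$, this is the familiar cancellation of opposite edge directions on the dual polytope; see [5] for related identities. We need nonconstant $\psi$. Write $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

**Lemma 5.** For every vertex $v$ and integer $K\ge1$:

(a) $\mathbb E\,y=1$;

(b) $\mathbb E\big[\mathbf 1_{1\le y\le K}\,\|v^F\|_1\big]\le2K$;

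(c) $\mathbb E\big[\mathbf 1_{y\le K}\,\|v^F\|_2\big]\le1+4H_{2K}$.

*Proof.* Taking $\psi=1$ in (4) gives (a). Consequently, if $0\le\psi\le M$, the left side of (4) is at most $M\,\mathbb Ey=M$.

For (b), take $\psi(t)=\min(t,K)$. If $y\le K$ and $v_w<0$, then $\Delta_w\ge1$. Hence
$$\mathbb E\Big[\mathbf 1_{y\le K}\sum_{w:\,v_w<0}|v_w|\Big]\le K,$$
and (b) follows from (2).

For (c), take $\psi(t)=H_{\min(t,2K)}$. Suppose $y\le K$ and $a=|v_w|\ge1$. There are three cases.

- If $v_w<0$, then $\Delta_w\ge a/y$.
- If $v_w>0$ and $y+a\le2K$, then $\Delta_w\ge a/(y+a)$.
- If $v_w>0$ and $y+a>2K$, then $\Delta_w\ge H_{2K}-H_K\ge1/2$.

In every case $\Delta_w\ge a/(2(y+a))$. Put $R=\|v^F\|_2$, so that $a\le R$. For $y\le K$ we obtain
$$2\sum_w|v_w|\Delta_w\ge\frac{R^2}{y+R}\ge R-y.$$
By (4), the left side has expectation at most $4H_{2K}$. Together with (a), this proves (c). ∎

**Proof of Theorem 2(i).** Take $K=\lfloor\sqrt{d/2}\rfloor$. By (a), $\Pr(y>K)\le1/(K+1)$. By (b), the expected number of nonzero coordinates of $v^F$, counted only when $v\notin F$, is therefore at most
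$$2K+\frac d{K+1}\le\sqrt{8d}.$$
Summing over the vertices, some facet gives a total of at most $3d\sqrt{8d}<9d^{3/2}$. ∎

Given $K$, call a vertex $v$ *shallow* for $F$ if $1\le y_F(v)\le K$, and *deep* for $F$ if $y_F(v)>K$. Call $F$ *good* if
$$\sum_{v\in V}y_F(v)\le4n\qquad\text{and}\qquad\sum_{v\text{ shallow}}\|v^F\|_1\le8nK. \tag{5}$$
By Lemma 5 and Markov's inequality, at least half of the facets are good. A good facet has at most $4n/K$ deep vertices.

We will repeatedly encode a vector in $\mathbb Z^M$ of $\ell^1$-norm $T$ as a list of $T$ signed unit vectors and an end marker. This takes $O((T+1)\log 2M)$ bits.

Label the vertices $1,\dots,n$. The *shallow data* of $F$ consist of the index set $F$, the set of shallow vertices, and the coordinates $v^F$ of those vertices. By (5), the shallow data of a good facet take $O(nK\log n)$ bits.

**Proof of the upper bound in Theorem 3.** The inclusion $-P\subseteq\kappa P$ is equivalent to $y_F(v)\le\kappa+1$ for all $F$ and $v$. For $K=\kappa+1$ there are thus no deep vertices, and the shallow data of a good facet determine $P$. ∎

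## 4. Short real relations for deep vertices

**Lemma 6.** Let $p\in\mathbb R^V_{\ge0}$, and suppose $z=\sum p(v)v$ is a lattice point. Then there is $c\in\mathbb Z^V_{\ge0}$ with $z=\sum c(v)v$ and $\|c\|_1\le\|p\|_1$, such that for every facet $F$,
$$\sum_vc(v)y_F(v)\le\sum_vp(v)y_F(v).$$

*Proof.* Choose a facet $G$ whose cone contains $z$, and let $c$ be $z^G$ extended by zero. Then $\|c\|_1=u_G(z)\le\|p\|_1$. Subtracting $u_F(z)$ from both sides gives the last inequality. ∎

The next lemma gains a factor $\sqrt j$ from having $j$ vertices of comparable depth. Its pigeonhole step is in the spirit of Beck's partial colouring method [2].

**Lemma 7.** Let $F$ be a facet and let $\delta\ge1$. Put $S=\{v\in V:y_F(v)<\delta\}$. Let $J$ be a set of $j\ge1$ vertices with depths in $[\delta,2\delta)$. Then some $x\in J$ can be written as
$$x=\sum_{v\in(S\cup J)\setminus\{x\}}a_v\,v,\qquad a_v\in\mathbb R,\qquad \sum|a_v|=O\Big(\frac{n\log^{3/2}n}{\sqrt j}\Big).$$

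*Proof.* Put
$$\varepsilon=\frac1{100\log(n+1)},\qquad \beta=\frac{\varepsilon j}{16n},\qquad t=\frac{\sqrt{2j\log(200n)}}{\beta}.$$
Then $t=O(nj^{-1/2}\log^{3/2}n)$. Suppose that no $x\in J$ has such a representation with $\sum|a_v|\le t$.

Each $x\in J$ then lies outside the compact symmetric convex set $t\cdot\operatorname{conv}\{\pm v:v\in(S\cup J)\setminus\{x\}\}$. By separation, there is a linear form $\varphi_x$ on $\mathbb R^d$ with
$$\varphi_x(x)=1,\qquad|\varphi_x(v)|\le1/t\quad\text{for }v\in(S\cup J)\setminus\{x\}.$$

*Step 1: random signs.* For $g\in\{\pm1\}^J$, put $\varphi_g=\sum_{x\in J}g_x\varphi_x$. Set $g_v=0$ for $v\in S$. Call $g$ *regular* if
$$|\varphi_g(v)-g_v|\le\beta\qquad\text{for all }v\in S\cup J.$$
The difference $\varphi_g(v)-g_v$ is a signed sum of at most $j$ terms, each of absolute value at most $1/t$. By Hoeffding's inequality, a uniformly random $g$ fails to be regular with probability at most $2n\exp(-\beta^2t^2/(2j))=1/100$.

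*Step 2: lattice points.* For each $g$, define $p_g\in[0,1)^V$ as follows.

- For $x\in J$, put $p_g(x)=\varepsilon(1+g_x)/2$.
- Outside $F\cup J$, put $p_g=0$.
- On $F$, choose the entries so that $\sum p_g(v)v$ is a lattice point. This is possible because $F$ is a lattice basis.

Let $c_g$ be given by Lemma 6. Then $\|c_g\|_1\le\|p_g\|_1\le n$. Since the vertices of $F$ have depth zero,
$$\delta\sum_{v\notin S}c_g(v)\le\sum_vp_g(v)y_F(v)\le2\delta\varepsilon j.$$
So the restriction of $c_g$ to $V\setminus S$ is a nonnegative integer vector with sum at most $2\varepsilon j$. It takes at most $(n+1)^{2\varepsilon j}=e^{j/50}$ values as $g$ varies.

*Step 3: a collision.* Choose $g,g'$ independently and uniformly. By Cauchy–Schwarz, the probability that both are regular and that $c_g=c_{g'}$ on $V\setminus S$ is at least $0.99^2e^{-j/50}$. By Hoeffding's inequality, the probability that they differ in at most $j/4$ positions is at most $e^{-j/8}$.

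The first bound exceeds the second for every $j\ge1$. We can therefore fix regular $g,g'$ that differ in more than $j/4$ positions and satisfy $c_g=c_{g'}$ on $V\setminus S$.

Now
$$\lambda=(p_g-c_g)-(p_{g'}-c_{g'})$$
is a relation with $\|\lambda\|_1\le4n$. Since $F\subseteq S$, it is supported on $S\cup J$. For $x\in J$ we have $\lambda(x)=\varepsilon(g_x-g'_x)/2$. Applying $\varphi_g$ to this relation gives
$$0=\sum_v\lambda(v)\varphi_g(v)\ge\sum_{x\in J}\lambda(x)g_x-4n\beta>\frac{\varepsilon j}4-4n\beta=0,$$
a contradiction. ∎

**Corollary 8.** Let $F$ be a good facet. Its deep vertices have an ordering $x_1,\dots,x_r$, and there are relations $\lambda_1,\dots,\lambda_r\in L$, such that
$$\lambda_i(x_i)=1,\qquad\lambda_i(x_k)=0\quad(k>i),\qquad\sum_{i=1}^r\|\lambda_i\|_1=O\big(n^{3/2}K^{-1/2}\log^{3/2}n\big).$$

*Proof.* For $a\ge0$, put $\delta_a=2^a(K+1)$, and let $J_a$ be the set of vertices with depth in $[\delta_a,2\delta_a)$. By (5), $|J_a|\le4n/\delta_a$. Order these classes by increasing $a$.

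Within a class, apply Lemma 7, place the resulting vertex last, and repeat with the rest of the class. Each deep vertex is then expressed in terms of $F$, the shallow vertices and earlier deep vertices. These expressions give the relations $\lambda_i$.

Since $\sum_{j\le m}j^{-1/2}\le2\sqrt m$, the relations for $J_a$ have total norm $O(n\sqrt{|J_a|}\log^{3/2}n)$. Summing the resulting geometric series over $a$ gives the bound. ∎

## 5. The encoding

We now prove Theorem 2(ii). Put $K=\lceil n^{1/3}\log n\rceil$. Fix a good facet $F$, together with $x_i$ and $\lambda_i$ as in Corollary 8. Recall that $r\le4n/K$.

### 5.1. A second facet

The relations $\lambda_i$ depend on $F$. We keep them fixed and apply Lemma 5(c) to a new random facet.

For a facet $G$, define a linear map $\pi=\pi_G:\mathbb R^V\to\mathbb R^V$ by
$$\pi e_v=\begin{cases}e_v-\rho^G_v=\sum_{w\in G}v^G_w\,e_w&\text{if $v$ is shallow for }G,\\ e_v&\text{otherwise.}\end{cases}$$
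It maps $\mathbb Z^V$ into itself and is determined by the shallow data of $G$. Put
$$h_v=\lceil\|\pi e_v\|_2\rceil\ge1,\qquad T_i=\sum_v|\lambda_i(v)|\,h_v\ge1.$$

For uniformly random $G$, Lemma 5(c) gives $\mathbb Eh_v\le2+4H_{2K}=O(\log n)$ for every $v$. With probability at least $3/4$, the sum $\sum_iT_i$ is at most four times its expectation. At least half of the facets are good. We can therefore fix a good facet $G$ with
$$\sum_{i=1}^rT_i=O\big(n^{3/2}K^{-1/2}\log^{5/2}n\big). \tag{6}$$

Let $L_F$ be the span of the $\rho^F_v$ with $v$ shallow for $F$. Define $L_G$ in the same way.

The map $\pi$ kills $\rho^G_v$ when $v$ is shallow for $G$, and fixes it when $v$ is deep for $G$. Hence
$$L=L_G+\pi L,\qquad\dim\pi L\le4n/K. \tag{7}$$

Put
$$z_i=\pi\rho^F_{x_i}\in\mathbb Z^V,\qquad E_i=\pi L_F+\operatorname{span}(z_1,\dots,z_i).$$
By (3), $E_0\subseteq\dots\subseteq E_r=\pi L$.

The relation $\rho^F_{x_i}-\lambda_i$ vanishes at $x_i,\dots,x_r$. So (3) also gives
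$$b_i:=z_i-\pi\lambda_i\in E_{i-1}. \tag{8}$$

By (2) and (5), both $\|\rho^F_{x_i}\|_1$ and all $\|\pi e_v\|_2$ are $O(n^2)$. Also $\|\pi\lambda_i\|_2\le T_i$. Together with (6), this gives
$$\|b_i\|_2=O(n^4). \tag{9}$$

### 5.2. The code

The code begins with $n$, $r$ and the shallow data of $F$ and $G$. This takes $O(nK\log n)$ bits and determines $\pi$, the numbers $h_v$, and the spaces $L_G$ and $E_0$.

We then encode $z_1,\dots,z_r$ in turn. Suppose the decoder knows $z_1,\dots,z_{i-1}$, and hence $E_{i-1}$. The record for $z_i$ has three parts.

**(A) An approximation of $\pi\lambda_i$.** We use random rounding, as in Maurey's empirical method [12].

Independently for each $v$, round $\lambda_i(v)h_v$ up or down to a random integer $k_v$ with mean $\lambda_i(v)h_v$. Then
$$\mathbb E|k_v|=|\lambda_i(v)|h_v,\qquad\operatorname{Var}k_v\le|\lambda_i(v)|h_v.$$
Put $q=\sum_vk_v\,\pi e_v/h_v$, which has mean $\pi\lambda_i$. The vectors $\pi e_v/h_v$ have length at most $1$, so independence gives
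$$\mathbb E\big[\|k\|_1+\|q-\pi\lambda_i\|_2^2\big]\le2T_i.$$
Fix an outcome with $\|k\|_1\le2T_i$ and $\|q-\pi\lambda_i\|_2\le\sqrt{2T_i}$. Record $k$, using $O(T_i\log n)$ bits. The decoder can then compute $q$.

**(B) An approximation of $b_i$.** Apply Gram–Schmidt to the known generators of $E_{i-1}$, discard zero vectors, and rescale by powers of $2$. This gives a rational orthogonal basis with lengths in $(1/(2n),1/n]$, which the decoder can also compute.

Round the coefficients of $b_i$ in this basis to nearest integers. The resulting vector $b'$ satisfies $\|b'-b_i\|_2\le1$. By (7) and (9), there are at most $4n/K$ coefficients, each of size $O(n^5)$. Record them, using $O((n/K)\log n)$ bits.

**(C) An exact correction.** By (8),
$$\|z_i-(q+b')\|_2\le\sqrt{2T_i}+1.$$
Let $z'$ be obtained by rounding each coordinate of $q+b'$ to the nearest integer, with ties rounded up. Since $z_i$ is integral, $z'$ is at least as close to $q+b'$ as $z_i$ is. The difference $z_i-z'$ is an integer vector, so
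$$\|z_i-z'\|_1\le\|z_i-z'\|_2^2\le4(\sqrt{2T_i}+1)^2\le24T_i.$$
Record $z_i-z'$, using $O(T_i\log n)$ bits. The decoder now knows $z_i$ exactly.

After $r$ records, the decoder knows $L=L_G+E_r$. It then recovers every $v^F$ as in §2. The decoder never needs the real vectors $\lambda_i$. It uses only rational linear algebra on numbers of polynomial bit length, so it runs in polynomial time.

By (6), the length of the code is
$$O\Big(nK\log n+n^{3/2}K^{-1/2}\log^{7/2}n+\frac{n^2}{K^2}\log n\Big)=O(n^{4/3}\log^3n).$$
Since $n\le3d$, this proves Theorem 2(ii). Non-isomorphic polytopes have different codes, so the upper bound in Theorem 1 follows. ∎

**Proof of Theorem 2(iii).** Let $B=O(d^{4/3}\log^3d)$ bound the code length. Run through all bit strings of length at most $B$ in a fixed order, and run the decoder on each with its polynomial time limit.

Output the result if it is the vertex set of a smooth Fano $d$-polytope and no earlier string decodes to an isomorphic polytope. The first condition can be tested by examining all $d$-subsets of the at most $3d$ points. For the second, decode the earlier strings again and try all bijections between vertex sets.

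This uses polynomial space and time $2^{2B}d^{O(d)}$. ∎

## 6. Lower bounds

We use polytopes of generalized Bott manifolds. The Fano criterion for these manifolds is known [1, 13]. We include a direct proof of the case we need.

Fix positive integers $s_1,\dots,s_m$ with sum $d$. Index a basis of $\mathbb Z^d$ as $a_{i,k}$, with $1\le i\le m$ and $1\le k\le s_i$. For each $i$, choose a set
$$A_i\subseteq\{a_{j,k}:j>i,\ 1\le k\le s_j\},\qquad|A_i|\le s_i.$$
Put
$$a_{i,0}=\sum_{a\in A_i}a-\sum_{k=1}^{s_i}a_{i,k},\qquad B_i=\{a_{i,0},\dots,a_{i,s_i}\}.$$
We call the $B_i$ *blocks*. They satisfy
$$\sum_{v\in B_i}v=\sum_{a\in A_i}a. \tag{10}$$
For $A=(A_1,\dots,A_m)$, let $P(A)$ be the convex hull of all the blocks.

**Lemma 9.** Each $P(A)$ is a smooth Fano $d$-polytope. For fixed $s_1,\dots,s_m$, each isomorphism class arises from at most $m!\prod_i(s_i+1)!$ choices of $A$.

*Proof.* Let $F$ be obtained by omitting one point from each block. Modulo the basis vectors of later blocks, $B_i$ consists of $s_i$ basis vectors and their negative sum. Any $s_i$ of these generate the same lattice. By block triangularity, $F$ is a basis of $\mathbb Z^d$.

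Let $u$ be the linear form equal to $1$ on $F$. We show by downward induction on $i$ that the omitted point $v\in B_i$ satisfies $u(v)\le0$. The induction hypothesis gives $u\le1$ on all later blocks. So (10) gives
$$u(v)=\sum_{a\in A_i}u(a)-s_i\le|A_i|-s_i\le0.$$
Thus $F$ is a facet of $P(A)$, with inequality $u\le1$.

Every ridge of such a facet lies in a second facet of the same kind. The adjacency graph of the facets of a polytope is connected, so there are no other facets. Hence $0$ is an interior point and $P(A)$ is smooth Fano. All points of the blocks are vertices, and the blocks are exactly the minimal non-faces.

An isomorphism $P(A)\to P(A^0)$ therefore maps blocks to blocks. It transports the labels $(i,k)$ to one of at most $m!\prod_i(s_i+1)!$ labellings of the vertices of $P(A^0)$. By (10), this labelling determines $A$. ∎

**Proof of the lower bound in Theorem 1.** Let $d$ be large, and put $s=\lceil\log d\rceil$ and $m=\lfloor d/s\rfloor$. Take $s_i=s$ for $i<m$, and $s_m=d-(m-1)s$. Then $s\le s_m<2s$.

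For $i<m$, there are at least $\binom{(m-i)s}{s}\ge(m-i)^s$ choices of $A_i$. Lemma 9 gives
$$N(d)\ge\frac{((m-1)!)^s}{m!\,\prod_i(s_i+1)!}.$$
We have
$$s\log (m-1)!\ge d\log(d/s)-O(d),\qquad\log m!\le d,\qquad\sum_i\log(s_i+1)!\le d\log(2s).$$
Therefore
$$\log N(d)\ge d\log d-2d\log s-O(d)=d\log d-2d\log\log d-O(d).\qquad∎$$

**Proof of the lower bound in Theorem 3.** Put $k=\lfloor d/6\rfloor$. Take $2k$ blocks with $s_i=3$, followed by $d-6k\le5$ blocks with $s_i=1$. Let $(A_1,\dots,A_k)$ be any ordered partition into triples of the $3k$ basis vectors belonging to blocks $k+1,\dots,2k$. Let all other $A_i$ be empty.

For every facet $F$, equation (10) gives
$$\sum_{v\in B_i}y_F(v)=s_i+1-|A_i|+\sum_{a\in A_i}y_F(a).$$
So depths are at most $4$ in the blocks with $i>k$, and at most $13$ in the first $k$ blocks. Hence $-P(A)\subseteq12P(A)$.

There are $(3k)!/6^k$ such partitions. By Lemma 9, for $\kappa\ge12$,
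$$N_\kappa(d)\ge\frac{(3k)!}{6^k\,(2k+5)!\,24^{2k+5}}.$$
The logarithm of the right side is $k\log k-O(k)=\frac16d\log d-O(d)$. ∎
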